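\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremMain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Alex}{\mathbf{A}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Int}{\operatorname{Int}}

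\title[Surface decompositions and link surgeries]{A short proof of the surface decomposition theorem for the link surgeries spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{GW}, Grigsby and Wehrli extended Juh\'asz's surface decomposition theorem to the filtered complex of a framed link in a sutured manifold, and deduced naturality properties of the spectral sequence from Khovanov homology to Heegaard Floer homology. Their proof degenerates the complex structure on a Heegaard surface. We give a proof in which no holomorphic curve is degenerated or explicitly counted. We place the decomposing surface inside one compression body and make two finger moves on each $\alpha$--curve. Positivity of domains then confines all relevant polygons to a subsurface shared by the diagrams before and after the decomposition.
\end{abstract}

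\maketitle

\section{Introduction}

Let $L$ be a framed link in a $3$--manifold. By counting holomorphic polygons, Ozsv\'ath and Szab\'o \cite{OSdouble} associated to $L$ a filtered complex $X(L)$. For suitable links in a double-branched cover, its spectral sequence leads from Khovanov homology to Heegaard Floer homology. Grigsby and Wehrli \cite{GWcolored,GWannular} carried the construction over to Juh\'asz's sutured Floer homology \cite{Jsutured}, obtaining spectral sequences for balanced tangles and for annular links. In \cite{GW} they showed that these are natural under
\begin{enumerate}
\item adding a trivial strand to a tangle,
\item stacking two tangles, and
\item cutting an annular link open into a tangle.
\end{enumerate}
All three statements rest on the main theorem of that paper, \cite[Thm.~4.5]{GW}. Our aim is a short proof of it, in the following form, which also allows disconnected surfaces.

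\begin{theoremMain}
Let $L$ be a framed link in a strongly balanced sutured manifold $(Y,\Gamma)$, and let $S$ be a decomposing surface without closed components. Assume that
\begin{enumerate}
\item $S$ misses $L$, and
\item the closed curves of $\partial S$ lying in any one component of $R(\Gamma)$ are parallel as oriented curves, and are boundary-coherent.
\end{enumerate}
Let $L'\subset (Y',\Gamma')$ be the result of decomposing along $S$. Then $X(L')$ is filtered quasi-isomorphic to the direct summand of $X(L)$ spanned by the generators whose Spin$^c$ structures are outer with respect to $S$. For connected $S$, this is the summand in Alexander grading $\frac12c(S,t)$.
\end{theoremMain}

The case $L=\emptyset$ is Juh\'asz's decomposition theorem \cite[Thm.~1.3]{Jdecomp}. He represents $S$ by a subsurface $P$ of a Heegaard surface, and obtains a diagram for $Y'$ by replacing $P$ with two copies of itself. The generators are easy to match. The difficulty is to match the holomorphic curves, which may pass over $P$. There are several approaches.
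\begin{itemize}
\item Juh\'asz adapts the Sarkar--Wang algorithm \cite{SW}, making the differential combinatorial. The recent real analogue \cite{BGX} follows the same route.
\item Honda, Kazez and Mati\'c \cite[Sec.~6]{HKM} give a proof from the viewpoint of contact topology.
\item Zarev \cite[Thm.~10.5]{Zarev} deduces the theorem from bordered sutured Floer homology.
\item Grigsby and Wehrli, following a suggestion of Lipshitz, pinch $\partial P$ and analyze the limiting holomorphic combs. Of these four proofs, only theirs treats polygons, and hence non-empty $L$.
\end{itemize}

We avoid the difficulty by choosing a diagram in which no relevant curve crosses the arcs along which the Heegaard surface is cut. If $S$ lies in the $\alpha$ compression body, each $\alpha$--curve crossing these arcs meets $P$ in a single arc, and both sides of that arc can be joined to $\partial\Sigma$ within $P\setminus\ba$. Push a finger out from each side. If a domain has no $\alpha$--corner in $P$, its multiplicities in the two fingertips are $n$ and $-n$, where $n$ is the coefficient of the arc in its boundary. For a non-negative domain, $n=0$. The two complexes therefore count the very same holomorphic maps.

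The ingredients have precedents. Surface diagrams, and the three topological facts recalled in Section~\ref{sec:statement}, are due to Juh\'asz. Finger moves and winding are the standard ways of achieving admissibility (see \cite{OS} and \cite[Prop.~3.15]{Jsutured}), and Ni \cite{Ni} used winding to control domains in the extremal Alexander grading of knot Floer homology. Curves obtained by doubling a basis of arcs are familiar from the partial open book diagrams of \cite{HKM}. Our contribution is to observe that, for this choice of $\alpha$--curves, the admissibility trick already proves the decomposition theorem. Since it places no condition on the other curves inside $P$, it handles all polygons at once.

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:notation} recalls the complex $X(L)$.
\item Section~\ref{sec:split} shows that a surface disjoint from $L$ splits this complex.
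\item Section~\ref{sec:decomp} constructs the diagrams and proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:nat} returns to the three operations above.
\end{itemize}

\section{Definitions and Conventions}\label{sec:notation}

Coefficients are in $\Z_2$. We use the terminology of \cite{Jsutured,Jdecomp} for sutured manifolds, decomposing surfaces and relative Spin$^c$ structures. Throughout, $(Y,\Gamma)$ is strongly balanced, $v_0$ is the standard vector field along $\partial Y$, and $t$ is a trivialization of $v_0^\perp$.

When describing Heegaard diagrams we shrink the annuli of $\Gamma$ to curves, so that $\partial Y=R_-\cup R_+$, and we let collars of $R_\pm$ taper to zero thickness at these curves. A diagram $(\Sigma,\ba,\bb)$ then amounts to a submanifold $U$ with $\partial U=R_-\cup\Sigma$ such that
\begin{itemize}
\item the curves $\ba\subset\Sigma$ bound disjoint disks which cut $U$ into a collar of $R_-$, and
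\item up to a collar of $R_+$, the manifold is obtained from $U$ by attaching $2$--handles along $\bb\subset\Sigma$.
\end{itemize}
A sutured manifold, balanced or not, has such a diagram if each of its components meets both $R_-$ and $R_+$ \cite[Prop.~2.13]{Jsutured}.

Let $L=L_1\cup\dots\cup L_\ell\subset Y$ have framings $\lambda_i$ and meridians $\mu_i$. For $\cI=(\iota_1,\dots,\iota_\ell)\in\{0,1\}^\ell$, let $Y(\cI)$ be the result of surgery with slopes $\lambda_i+\iota_i\mu_i$.

\begin{definition}\label{def:multi}
A \emph{bouquet} is the union of $L$ with disjoint arcs, one joining each $L_i$ to $R_+$. Let $H_i$ be a regular neighborhood of $L_i$ and its arc, and let $E=\overline{Y\setminus\bigcup H_i}$, with the punctured tori $H_i\cap E$ regarded as part of $R_+(E)$. Choose a diagram
\[(\Sigma,\ \ba=\{\alpha_1,\dots,\alpha_d\},\ \{\beta_{\ell+1},\dots,\beta_d\})\]
for $E$. For $i\le\ell$, choose curves $\beta_i^0,\beta_i^1$ in the $i$th punctured torus, of slopes $\lambda_i$ and $\lambda_i+\mu_i$, which meet once and avoid the $2$--handles. They are then curves on $\Sigma$. Let $\bb_\cI$ be a small Hamiltonian translate of
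\[\{\beta_1^{\iota_1},\dots,\beta_\ell^{\iota_\ell},\beta_{\ell+1},\dots,\beta_d\},\]
with any two translates of one curve meeting in two points. We call $(\Sigma,\ba,\{\bb_\cI\})$ a \emph{multi-diagram} for $L$, and we call the members of all the $\bb_\cI$ its \emph{$\beta$--curves}.
\end{definition}

Each $(\Sigma,\ba,\bb_\cI)$ is a balanced diagram for $Y(\cI)$. A \emph{region} is a component of the complement of all the curves, and a \emph{boundary region} is one which meets $\partial\Sigma$. A \emph{domain} $\phi$ is an integer combination of regions in which the boundary regions have multiplicity zero. We write $\partial\phi=\partial_\alpha\phi+\partial_\beta\phi$ for the parts of its boundary on the two kinds of curves. A domain is \emph{periodic} if its boundary is a sum of whole curves, and the multi-diagram is \emph{admissible} if $0$ is the only non-negative periodic domain.

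Given an admissible multi-diagram, the complex $X(L)$ of \cite[Sec.~4]{GWcolored} is generated by the points of $\T_\alpha\cap\T_{\beta_\cI}\subset\Sym^d(\Sigma)$ for all $\cI$, and is filtered by $\sum\iota_i$. The differential sums over sequences $\cI^0,\dots,\cI^k$ $(k\ge0)$ in which each step changes a single $0$ to a $1$. It counts rigid holomorphic $(k+2)$--gons in $\Sym^d(\Int\Sigma)$ with edges on $\T_\alpha,\T_{\beta_{\cI^0}},\dots,\T_{\beta_{\cI^k}}$. The $\alpha$--edge joins the input $\x$ to the output $\y$. The other corners are the top generators $\theta$, which are determined by the local pattern of the $\beta$--curves. The domain $\phi$ of such a polygon satisfies
\begin{equation}\label{eq:domain}
\phi\ge0,\qquad \partial(\partial_\alpha\phi)=-\partial(\partial_\beta\phi)=\pm(\y-\x).
\end{equation}

We write $\cF_1\simeq\cF_2$, and say that two filtered complexes are \emph{filtered quasi-isomorphic}, if some filtered chain map between them is an isomorphism on $E^1$. For finite-dimensional complexes over a field such a map is a filtered homotopy equivalence, so $\simeq$ is an equivalence relation and agrees with the one used in \cite{GW}.

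\begin{remark}\label{rmk:invariance}
Like Grigsby and Wehrli, we take as given that $X(L)$ is well defined. Precisely, changes of bouquet, multi-diagram and almost complex structure induce filtered chain maps which act on $E^1=\bigoplus_\cI SFH(Y(\cI))$ by the usual invariance isomorphisms. In particular these preserve Spin$^c$ structures on $E^1$. This is due to Roberts \cite[Sec.~7]{Roberts} (see also \cite{Baldwin}), whose arguments are written for closed manifolds and apply unchanged to sutured ones. We use it only to pass from our diagrams to arbitrary ones.
\end{remark}

\section{Splitting the Filtered Complex}\label{sec:split}

A properly embedded oriented surface $S\subset Y\setminus L$ lies in every $Y(\cI)$, so each generator of $X(L)$ has an \emph{Alexander grading}
\[\Alex_S(\x)=\tfrac12\langle c_1(\s(\x),t),[S]\rangle .\]
The following lemma is proved in \cite[Sec.~3]{GW} using $4$--dimensional Spin$^c$ structures. We give a direct argument.

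\begin{lemma}\label{lem:grading}
In any multi-diagram for $L$, if a polygon joins $\x$ to $\y$, then $\Alex_S(\x)=\Alex_S(\y)$.
\end{lemma}

\begin{proof}
Collapse each translate onto the curve it came from. This affects neither the generators nor their Spin$^c$ structures. Let $\xi$ be a gradient-like vector field on $E$ compatible with the diagram. To form $Y(\cI)$, one replaces $H_i$ by a solid torus in which $\beta_i^{\iota_i}$ bounds a disk, and extends $\xi$ over it with a single zero, of Morse index $2$. The boundary values of this extension do not depend on $\cI$. Let $N$ be $\bigcup H_i$ with a thin collar of its boundary removed. We may thus assume that the extensions all agree outside $N$, and that the flow carries the curves $\beta_i^0,\beta_i^1$ into $N$. Since $N$ is a tubular neighborhood of $L$, we may isotope $S$ in $Y\setminus L$, rel boundary, so that it misses $N$ and is in general position with respect to $\xi$.

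Let $\gamma_\x$ be the union of the flow lines through the coordinates of $\x$. Then $\s(\x)$ is represented by a nowhere zero field $v$ which equals $\xi$ outside thin balls around these flow lines. The surface $S$ meets the balls in disks, one for each point of $\gamma_\x\cap S$. Each disk separates the two zeros of $\xi$ in its ball, so on that disk $v$ and $\xi$ differ by degree $\pm1$, according to the sign of the intersection. A change of degree one changes the Euler number of the orthogonal plane field by two. Hence
\[\Alex_S(\x)=\tfrac12e+\varepsilon\,(\gamma_\x\cdot S),\]
where $\varepsilon$ is a universal sign and $e$ is the Euler number of $\xi^\perp|_S$ relative to $t$. Neither depends on $\cI$.

Now let $\phi$ be the domain of the polygon. Flow $\partial_\alpha\phi$ backward to the zeros of index $1$, and flow $\partial_\beta\phi$ forward to the zeros of index $2$ or into $N$. By \eqref{eq:domain}, this is a homology in $(Y,N)$ from $\partial\phi$ to $\pm(\gamma_\y-\gamma_\x)$. So $\gamma_\y-\gamma_\x$ vanishes in $H_1(Y,N)$. As $S$ misses $N$, we get $\gamma_\x\cdot S=\gamma_\y\cdot S$.
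\end{proof}

\begin{proposition}\label{prop:split}
Let $S_1,\dots,S_n\subset Y\setminus L$ be properly embedded oriented surfaces, and fix $k_1,\dots,k_n\in\frac12\Z$. The generators with $\Alex_{S_j}=k_j$ for all $j$ span a filtered direct summand of $X(L)$. Up to $\simeq$, it is independent of all choices.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem:grading}. For the second, compose a map from Remark~\ref{rmk:invariance} with the inclusion of the summand in its source and the projection to the summand in its target. The result is a filtered chain map. It is an isomorphism on $E^1$, because there the original map is an isomorphism preserving each $\Alex_{S_j}$.
\end{proof}

\section{Decomposing Along a Surface}\label{sec:decomp}

\subsection{Background and the main statement}\label{sec:statement}

Let $S$ be a decomposing surface without closed components, with positive unit normal $\nu_S$. Decomposing along $S$ means cutting $Y$ open along it. The copy $S'_+$ of $S$ along which $\nu_S$ points outward is added to $R_+$, and the other copy $S'_-$ is added to $R_-$.

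An oriented curve in $R(\Gamma)$ is \emph{boundary-coherent} if it is homologically non-trivial there, or else is oriented as the boundary of the subsurface it encloses. The surface $S$ is \emph{good} if each component of $\partial S$ meets both $R_+$ and $R_-$. A Spin$^c$ structure is \emph{outer} if it has a unit representative which is nowhere equal to $-\nu_S$ on $S$, and $O_S$ denotes the set of outer structures. Finally, $c(S,t)=\chi(S)+I(S)-r(S,t)$ is the integer of \cite[Defn.~3.7]{Jdecomp}. Its last two terms are rotation numbers along $\partial S$, so it is the same in every $Y(\cI)$.

We need three facts from \cite{Jdecomp}. They concern only isotopies and vector fields.

\begin{enumerate}
\item[(J1)] \cite[Lem.~3.10, applied to each component]{Jdecomp} We have $\s\in O_S$ if and only if $\langle c_1(\s,t),[S_j]\rangle=c(S_j,t)$ for every component $S_j$ of $S$.
\item[(J2)] \cite[Lem.~4.5]{Jdecomp} If $S$ satisfies hypothesis (2) of Theorem~\ref{thm:main}, it can be made good by an isotopy in a collar of $\partial Y$ which changes neither the decomposed sutured manifold nor $O_S$.
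\item[(J3)] \cite[Defn.~4.3 and Lem.~5.4]{Jdecomp} Let $(\Sigma,\ba,\bb)$ be a balanced diagram and $P\subset\Sigma$ a subsurface with polygonal boundary, meeting $\partial\Sigma$ exactly in its vertices. Suppose that its edges are alternately of type $A$, missing $\bb$, and of type $B$, missing $\ba$. Extend $P$ vertically up to $R_+$ along the edges of type $A$, and down to $R_-$ along those of type $B$. If the result is isotopic to $S$ through oriented decomposing surfaces, $(\Sigma,\ba,\bb,P)$ is said to be \emph{adapted} to $S$. In that case $\s(\x)\in O_S$ if and only if $\x\cap P=\emptyset$.
\end{enumerate}

Suppose that $S\cap L=\emptyset$. Call a generator $\x$ of $X(L)$ \emph{outer} if $\s(\x)$ is outer in the corresponding $Y(\cI)$. By (J1) and Proposition~\ref{prop:split}, the outer generators span a filtered direct summand $X(L;O_S)$, which is well defined up to $\simeq$.

\begin{theorem}\label{thm:main}
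Let $L$ be a framed link in a strongly balanced sutured manifold $(Y,\Gamma)$, and let $S$ be a decomposing surface without closed components. Assume that
\begin{enumerate}
\item $S$ misses $L$, and
\item the closed curves of $\partial S$ lying in any one component of $R(\Gamma)$ are parallel as oriented curves, and are boundary-coherent.
\end{enumerate}
If $L'\subset(Y',\Gamma')$ is the result of decomposing along $S$, then
\[X(L')\simeq X(L;O_S).\]
For connected $S$, the right side is the summand of $X(L)$ on which $\Alex_S=\frac12c(S,t)$.
\end{theorem}

Closed surfaces are implicitly excluded in \cite{GW} as well, since for them $Y'$ is not balanced and $X(L')$ is undefined.

\subsection{A pair of multi-diagrams}

\begin{proposition}\label{prop:diagram}
Let $S$ be good and disjoint from $L$. There are multi-diagrams $\cH=(\Sigma,\ba,\{\bb_\cI\})$ for $L$ and $\cH'=(\Sigma',\ba',\{\bb_\cI\})$ for $L'$, with the same $\beta$--curves, of the following form. We have
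\[\Sigma=\Sigma_0\cup Z,\qquad \Sigma'=\Sigma_0\cup Z',\]
where the pieces are glued along boundary arcs and all $\beta$--curves lie in $\Int\Sigma_0$. Moreover, for some subsurface $P\subset\Sigma_0$ and some $m\ge0$:
\begin{enumerate}
\item[(a)] Each $(\Sigma,\ba,\bb_\cI,P)$ is adapted to $S\subset Y(\cI)$.
\item[(b)] For $i\le m$, the set $\alpha_i\cap\Sigma_0$ consists of an arc $p_i\subset P$ and an arc $q_i$ disjoint from $P$, while $\alpha_i'\cap\Sigma_0=q_i$. For $i>m$, we have $\alpha_i=\alpha_i'\subset\Int\Sigma_0\setminus P$.
\item[(c)] Every component of $Z$ meets $\partial\Sigma$, and every component of $Z'\setminus\ba'$ meets $\partial\Sigma'$.
\item[(d)] Each $\alpha_i$, once oriented, has a segment with a boundary region on its left and a segment with a boundary region on its right. For $i\le m$, both segments lie in $p_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
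\emph{The diagram for $L$.} Since $S$ is good, $A=\partial S\cap R_+$ and $B=\partial S\cap R_-$ are unions of arcs, and each component of $S$ meets both. Choose a product neighborhood $S\times[-1,1]$ missing $L$, with $\nu_S$ pointing in the positive direction. Choose a thin collar $C$ of $R_-$, also missing $L$, which meets $S\times[-1,1]$ in $C_B\times[-1,1]$, where $C_B\subset S$ consists of one thin bigon along each arc of $B$. Let $S^\circ=\overline{S\setminus C_B}$. This is a copy of $S$ with boundary $A\cup B^\circ$, where $B^\circ$ is parallel to $B$. Put
\[V=C\cup(S\times[-1,1]),\qquad P=S^\circ\times\{1\},\qquad Q=S^\circ\times\{-1\}.\]

The surface $S^\circ$ is obtained from a collar of $B^\circ$ by attaching $1$--handles. Their cocores $a_1,\dots,a_m$ have endpoints on $A$, and cut $S^\circ$ into disks, each containing exactly one arc of $B^\circ$. Thus cutting $V$ along the disks $a_i\times[-1,1]$ leaves $C$ together with some balls, each attached to $C$ along one disk. This is again a collar of $R_-$.

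Regard $W=\overline{Y\setminus V}$ as a sutured manifold, with
\[R_+(W)=W\cap R_+,\qquad R_-(W)=W\cap V=F\cup P\cup Q.\]
Here $F$ is a copy of $R_-$ cut along $B$, to which $P$ and $Q$ are attached along $B^\circ\times\{\pm1\}$. Every component of $W$ meets both $R_\pm(W)$, because $Y$ is balanced and $S$ is good. We can therefore choose a bouquet for $L$ in $W$, and a handle decomposition of its exterior in $W$, relative to $R_-(W)$, with only $1$-- and $2$--handles. Every component of $R_-(W)$ meets $F$, so we may slide the feet of the $1$--handles into $\Int F$. Let $\Sigma_1$ be $F$ with the corresponding tubes added. The Heegaard surface of this handle decomposition is $\Sigma_0=\Sigma_1\cup P\cup Q$. Choose the $\beta$--curves in $\Int\Sigma_0$ as in Definition~\ref{def:multi}.

Let $U$ be the union of $V$ and the $1$--handles. Then $\partial U=R_-\cup\Sigma$, where
\[\Sigma=\Sigma_0\cup Z,\qquad Z=A\times[-1,1].\]
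Put $\alpha_i=\partial(a_i\times[-1,1])$ for $i\le m$, and let $\alpha_{m+1},\dots,\alpha_d$ be the belt circles of the $1$--handles. These curves bound disks cutting $U$ into a collar of $R_-$, so we have a multi-diagram $\cH$ for $L\subset Y$. The $\beta$--curves miss $A\times\{1\}$ and the $\alpha$--curves miss $B^\circ\times\{1\}$. Along $P$, the normal $\nu_S$ points out of $U$, and the vertical extension of $P$ is $S\times\{1\}$. This gives (a).

\emph{The diagram for $L'$.} Cut $Y$ along $S\times\{0\}\subset U$. This does not affect $W$, and it turns $U$ into a manifold $U'$. The slab $S\times[0,1]$ is a collar of $S'_-$, so together with the cut-open $C$ it forms a collar of $R_-(\Gamma')$. The remaining slab $S^\circ\times[-1,0]$ is cut by the disks $a_i\times[-1,0]$ into balls, each attached to that collar along one disk. We thus obtain a multi-diagram $\cH'$ for $L'$ by keeping the $\beta$--curves and the belt circles, and setting
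\[\alpha_i'=\partial(a_i\times[-1,0])\quad(i\le m),\qquad
Z'=\bigl(A\times[0,1]\bigr)\sqcup\bigl((A\times[-1,0])\cup S'_+\bigr).\]
Property (b) holds with $p_i=a_i\times\{1\}$ and $q_i=a_i\times\{-1\}$.

For (c), each strip of $Z$ has its two ends on $\partial\Sigma$. The first part of $Z'$ misses $\ba'$ and has $A\times\{0\}$ in $\partial\Sigma'$. The second part is a copy of $S$, which $\ba'$ cuts into disks, each containing an arc of $B\subset\partial\Sigma'$.

\emph{The finger moves.} Each component of $P\setminus\ba$ is a disk containing a vertex of $P$. The points of $A\times\{1\}$ close to that vertex lie in a boundary region. For each $i\le m$, join each of the two sides of $p_i$ to such a point by an arc in $P\setminus\ba$.

Similarly, each component of $\Sigma_1\setminus\ba$ is a component of $F$ with holes, and so meets $\partial\Sigma$. For each $i>m$, join each of the two sides of $\alpha_i$ to $\partial\Sigma$ by an arc in $\Sigma_1\setminus\ba$.

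These $2d$ arcs can be chosen disjoint: in the disks we nest them, and in $\Sigma_1\setminus\ba$ each starts on its own hole, so that it does not separate. Push a finger of the corresponding $\alpha$--curve along each arc, almost to its end, crossing $\beta$--curves as necessary. For $i>m$, make the same move on $\alpha_i'$. The fingertips are the segments required in (d). The moves are supported in $\Int P\cup\Int\Sigma_1$, so (a)--(c) persist.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:vanish}
The multi-diagrams of Proposition~\ref{prop:diagram} have the following properties.
\begin{enumerate}
\item If $\phi$ is the domain of a holomorphic polygon in $\cH$ joining two outer generators, then $\phi$ vanishes on $Z$.
\item Every domain in $\cH'$ vanishes on $Z'$.
\item Both $\cH$ and $\cH'$ are admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be a domain in $\cH$, and suppose that $\partial_\alpha\phi$ has the same coefficient $n$ on the two segments of $\alpha_i$ given by (d). This coefficient is the multiplicity on the left minus the multiplicity on the right. On one segment the left multiplicity is $0$, so $n\le0$. On the other the right multiplicity is $0$, so $n\ge0$. Hence
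\begin{equation}\label{eq:zero}
n=0.
\end{equation}

(1) Let $i\le m$. The coordinates of an outer generator lie in $\Int\Sigma_0$ and, by (a) and (J3), outside $P$. So none of them lies on the arc $\alpha_i\setminus\Int q_i$. By \eqref{eq:domain}, the coefficient of $\partial_\alpha\phi$ is constant along this arc. The arc contains $p_i$, so the constant is $0$ by \eqref{eq:zero}. These arcs are the only parts of the curves which meet $Z$. Thus $\phi$ is constant on each component of $Z$, and vanishes there by (c).

(2) No $\beta$--curve meets $Z'$, so by (c) only boundary regions meet $Z'$.

(3) Let $\phi\ge0$ be periodic in $\cH$. By \eqref{eq:zero}, its boundary consists of $\beta$--curves. The curves $\beta_i^0,\beta_i^1$ $(i\le\ell)$ and $\beta_j$ $(j>\ell)$ are linearly independent in $H_1(\Sigma)$. Indeed, the $\beta_j$ belong to a balanced diagram, and $\beta_i^0$ and $\beta_i^1$ meet each other once and miss all the other curves in this list. So $\phi$ is a combination of the thin domains between two translates of a single curve. These have signed area zero, and therefore $\phi=0$.

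A periodic domain in $\cH'$ vanishes on $Z'$ by (2). Its boundary thus involves no $\alpha_i'$ with $i\le m$, and it is also a periodic domain in $\cH$. So $\cH'$ is admissible too.
\end{proof}

\subsection{Polygon counts}\label{sec:polygons}

It remains to apply the familiar principle that a holomorphic polygon stays over the support of its domain.

Let $K\subset\Int\Sigma_0$ be the compact subsurface obtained by deleting a thin collar of $\partial\Sigma_0$, and put $\Omega=\Sigma\setminus K$ and $\Omega'=\Sigma'\setminus K$. We take the collar so thin that the $\beta$--curves lie in $\Int K$, that every region meeting $\Omega$ meets $Z\cup\partial\Sigma$, and that every region meeting $\Omega'$ meets $Z'\cup\partial\Sigma'$.

Choose complex structures $j$ on $\Sigma$ and $j'$ on $\Sigma'$ which agree on $\Sigma_0$. To define the two complexes, perturb $\Sym^d(j)$ and $\Sym^d(j')$ in the usual way \cite[Secs.~3 and~8]{OS}, using for both the same small perturbations, supported in $\Sym^d(K)$. This class of perturbations suffices for transversality. Indeed, every corner lies on a $\beta$--torus, and so in the interior of $\Sym^d(K)$. Every non-constant polygon therefore passes through the open set where we are free to perturb, which is what the standard argument requires. A generic choice is regular for both diagrams at once.

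\begin{lemma}\label{lem:confine}
A holomorphic polygon $u$ in $\cH$ whose domain vanishes on $\Omega$ has image in $\Sym^d(K)$. The same holds for $\cH'$ and $\Omega'$.
\end{lemma}

\begin{proof}
For $z\in\Omega$, let $\Delta_z$ be the set of interior points $w$ of the polygon such that $z$ is a coordinate of $u(w)$. Near a point of $\Delta_z$ the map $u$ is $\Sym^d(j)$--holomorphic. So, in a chart around $z$, the coordinates of $u(w)$ close to $z$ are the roots of a monic polynomial $f_w$ depending holomorphically on $w$, and $\Delta_z$ is locally the zero set of $w\mapsto f_w(z)$. The set $\Delta_z$ is closed in the interior of the polygon and misses a neighborhood of the corners, so it is discrete by the identity theorem.

If $\Delta_z\ne\emptyset$, then $\Delta_{z'}\neq\emptyset$ for all $z'$ near $z$, by Rouch\'e's theorem. Choose such a $z'\in\Omega$ off the curves. The multiplicity of the domain at $z'$ counts the points of $\Delta_{z'}$ with positive weights, so it is non-zero, a contradiction. Thus $u$ maps the interior of the polygon, and hence all of it, into the closed set $\Sym^d(K)$. The argument for $\cH'$ is identical.
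\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The isotopy in (J2) takes place away from $L$, so it can be made in all the $Y(\cI)$ simultaneously. We may thus assume that $S$ is good. By Remark~\ref{rmk:invariance} and Proposition~\ref{prop:split}, we may compute with the admissible multi-diagrams $\cH$ and $\cH'$ and the almost complex structures of Section~\ref{sec:polygons}. We claim that $X(L')$ and $X(L;O_S)$ are then equal.

Put
\[\Lambda=q_1\times\dots\times q_m\times\alpha_{m+1}\times\dots\times\alpha_d\subset\Sym^d(\Sigma_0).\]
By (b), $\Lambda$ is all of $\T_{\alpha'}\cap\Sym^d(\Sigma_0)$. It is also the connected component of $\T_\alpha\cap\Sym^d(\Sigma_0)$ consisting of the tuples which miss $P$. Each $\T_{\beta_\cI}$ lies in $\Sym^d(\Sigma_0)$. So by (a) and (J3), both complexes are generated by the points of $\Lambda\cap\T_{\beta_\cI}$, with the same filtration.

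Let $u$ be a holomorphic polygon in $\cH$ joining outer generators. By Lemmas~\ref{lem:vanish}(1) and~\ref{lem:confine}, it lies in $\Sym^d(K)$. Its $\alpha$--edge is a path in $\T_\alpha\cap\Sym^d(\Sigma_0)$ starting in $\Lambda$, and so stays in $\Lambda$. Hence $u$ is a holomorphic polygon in $\cH'$.

Conversely, a holomorphic polygon in $\cH'$ lies in $\Sym^d(K)$ by Lemmas~\ref{lem:vanish}(2) and~\ref{lem:confine}. Its $\alpha$--edge lies in $\Lambda$, so it is a holomorphic polygon in $\cH$ joining outer generators.

The corners $\theta$ are the same in the two diagrams, and the almost complex structures and boundary conditions agree near the image of each polygon. So the two differentials count the same rigid maps, which proves the claim. The last sentence of the theorem is (J1).
\end{proof}

\section{Naturality}\label{sec:nat}

The diagram $\cH$ also makes it easy to recognize two cases in which the summand is the whole complex.

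\begin{corollary}\label{cor:all}
In Theorem~\ref{thm:main}, we have $X(L')\simeq X(L)$ if either
\begin{enumerate}
\item $S$ is a union of product disks, or
\item $Y'=Y_1\sqcup Y_2$, where $Y_1$ is balanced, $S'_-\subset\partial Y_1$ and $S'_+\subset\partial Y_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
We show that every generator of $\cH$ is outer. In case (1), $m=0$, so no $\alpha$--curve meets $P$. In case (2), the part of $\Sigma_0$ lying in $Y_1$ contains $P$ and misses $Q$. The $\alpha'$--curves of $Y_1$ are exactly the belt circles in this part, and since $Y_1$ is balanced they are as numerous as the curves of $\bb_\cI$ there. They therefore use up all the coordinates of a generator in this part, leaving none for $P$.
\end{proof}

Let $D$ be a disk and $\Ann$ an annulus. A projection of a balanced tangle $T\subset D\times I$ determines a framed link $L_T$ in the double-branched cover $\bS(D\times I,T)$, obtained by lifting a small arc at each crossing \cite{GWcolored}. Write $\cF(T)=X(L_T)$, and define $\cF(\bL)$ in the same way for a link $\bL\subset\Ann\times I$ \cite{GWannular}. All these covers are strongly balanced. The following applications, and the surfaces used to prove them, are those of \cite[Sec.~5]{GW} and \cite{GWannular}.

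\begin{corollary}\label{cor:nat}
\leavevmode
\begin{enumerate}
\item If $T'$ is $T$ together with a trivial strand, split from it by a vertical disk, then $\cF(T')\simeq\cF(T)$.
\item If $T_1+T_2$ is obtained by stacking two $n$--balanced tangles, then $\cF(T_1+T_2)\simeq X(L_{T_1}\sqcup L_{T_2})$.
\item If $T$ is obtained by cutting $\bL\subset\Ann\times I$ along a vertical radial disk, then $\cF(T)$ is filtered quasi-isomorphic to a direct summand of $\cF(\bL)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case, let $S$ be the preimage of the disk along which the operation is performed, chosen to miss the crossings. No component of $\partial S$ lies in $R(\Gamma)$, so Theorem~\ref{thm:main} applies.

In (1), $S$ is a pair of product disks, and it splits off a product ball, whose diagram carries no curves. Apply Corollary~\ref{cor:all}(1). In (2), $S$ is horizontal and separates the covers of $T_1$ and $T_2$. Apply Corollary~\ref{cor:all}(2). In (3), decomposing along $S$ gives $\bS(D\times I,T)$, with $L'=L_T$.
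\end{proof}

In \cite{GW} the right side of (2) is written as $\cF(T_1)\otimes\cF(T_2)$. That identification is the K\"unneth formula for a disjoint union, which does not involve surface decompositions and which we do not reprove.

\begin{thebibliography}{99}

\bibitem{Baldwin} J.~A. Baldwin, \emph{On the spectral sequence from Khovanov homology to Heegaard Floer homology}, Int. Math. Res. Not. (2011); arXiv:0809.3293.

\bibitem{BGX} F.~Binns, G.~Guth and Y.~Xiao, \emph{Real sutured Heegaard Floer homology}, arXiv:2607.11082.

\bibitem{GWannular} J.~E. Grigsby and S.~M. Wehrli, \emph{Khovanov homology, sutured Floer homology and annular links}, Algebr. Geom. Topol. \textbf{10} (2010), 2009--2039.

\bibitem{GWcolored} J.~E. Grigsby and S.~M. Wehrli, \emph{On the colored Jones polynomial, sutured Floer homology, and knot Floer homology}, Adv. Math. \textbf{223} (2010), 2114--2165.

\bibitem{GW} J.~E. Grigsby and S.~M. Wehrli, \emph{On the naturality of the spectral sequence from Khovanov homology to Heegaard Floer homology}, Int. Math. Res. Not. (2010). Numbering follows arXiv:0907.4378v1.

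\bibitem{HKM} K.~Honda, W.~H. Kazez and G.~Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent. Math. \textbf{176} (2009), 637--676.

\bibitem{Jsutured} A.~Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 1429--1457.

\bibitem{Jdecomp} A.~Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008), 299--350.

\bibitem{Ni} Y.~Ni, \emph{Sutured Heegaard diagrams for knots}, Algebr. Geom. Topol. \textbf{6} (2006), 513--537.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. (2) \textbf{159} (2004), 1027--1158.

\bibitem{OSdouble} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem{Roberts} L.~Roberts, \emph{Notes on the Heegaard-Floer link surgery spectral sequence}, arXiv:0808.2817.

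\bibitem{SW} S.~Sarkar and J.~Wang, \emph{An algorithm for computing some Heegaard Floer homologies}, Ann. of Math. (2) \textbf{171} (2010), 1213--1236.

\bibitem{Zarev} R.~Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

\end{thebibliography}

\end{document}
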